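\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\newcommand{\Hh}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ca}{\mathfrak a}

\title[A valence inequality for Maass forms]{A valence inequality for Maass forms and Donnelly--Fefferman estimates on hyperbolic surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The valence formula counts the zeros of a holomorphic modular form, cusps included, in terms of its weight and of the area of the surface. We prove the corresponding inequality for Maass forms on an arbitrary cofinite Fuchsian group, with the weight replaced by $1+\sqrt{1+4\lambda}$. This gives a Sturm bound for Maass forms which is linear in the area and in the frequency, and involves no other geometric quantity. The proof rests on a higher-order version of an inequality of Dong. On closed surfaces, the same tool gives the Donnelly--Fefferman growth estimate with an exponent polynomial in the genus and the inverse systole. It also gives Yau's upper bound on nodal length uniformly along expander families, up to a logarithm.
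\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Main results}

\subsubsection{Notation and statements}

Let $\Hh=\{x+iy:\ y>0\}$ be the hyperbolic plane and $\Delta=y^2(\partial_x^2+\partial_y^2)$ its Laplacian. Let $\Gamma\subset PSL_2(\R)$ be a cofinite Fuchsian group, possibly cocompact and possibly with torsion. We write $X=\Gamma\backslash\Hh$ and denote its area by $|X|$. For $\kappa\in\R$, a \emph{Maass form} of weight $2\kappa$ and eigenvalue $\lambda$ is a solution of
\begin{equation}\label{eq:maass}
\Delta_\kappa u+\lambda u=0,\qquad \Delta_\kappa=\Delta-2i\kappa y\partial_x,
\end{equation}
which is automorphic with a unitary multiplier and has moderate growth. These notions are recalled in the next subsection. We always assume that
\begin{equation}\label{eq:range}
\lambda>0\ \text{ if }\kappa\in\Z,\qquad \lambda>\tfrac14\ \text{ otherwise.}
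\end{equation}
The main examples are the cusp forms of weight zero and the nonconstant Laplace eigenfunctions of closed surfaces.

At a cusp $\ca$, normalized to have width one, $u$ has a Fourier expansion in the exponentials $e^{2\pi i\nu x}$. We let $n_\ca(u)$ be the smallest $|\nu|$ which occurs in it. For $p\in X$, we let $\ord_p u$ be the order of vanishing of $u$ at a lift of $p$, and $e_p$ the order of the stabilizer of that lift.

A nonzero holomorphic modular form $F$ of weight $m$ satisfies the valence formula
\begin{equation}\label{eq:val}\tag{Val}
\sum_\ca n_\ca(F)+\sum_{p\in X}\frac{\ord_pF}{e_p}=m\,\frac{|X|}{4\pi}.
\end{equation}
Hence $F$ is determined by its Fourier coefficients of index at most $m|X|/4\pi$ at any one cusp, which is Sturm's bound in characteristic zero. The question we address is whether Maass forms obey a bound of the same shape, depending on $\Gamma$ only through the area, and linear in both the area and the frequency $\sqrt\lambda$. Our first result answers it affirmatively.

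\begin{theorem}\label{th:valence}
Let $u\neq0$ be a Maass form of weight $2\kappa$ whose eigenvalue satisfies \eqref{eq:range}. For every integer $K\geq1$,
\begin{equation}\label{eq:valK}
\sum_\ca n_\ca(u)+\sum_{p\in X}\frac{\big(\ord_pu-K-\lceil|\kappa|\rceil\big)_+}{e_p}
\leq\Big(K+1+\frac\lambda K\Big)\frac{|X|}{4\pi}.
\end{equation}
In particular,
\begin{equation}\label{eq:sturm}\tag{Sturm}
\sum_\ca n_\ca(u)\leq\big(1+\sqrt{1+4\lambda}\big)\frac{|X|}{4\pi}.
\end{equation}
Consequently, a Maass form vanishes identically if, at a single cusp, its Fourier modes vanish for all $|\nu|\leq(1+\sqrt{1+4\lambda})|X|/4\pi$.
\end{theorem}

Theorem \ref{th:valence} is proved in Section \ref{sec:valence}. The second result concerns closed surfaces. We set
\[
\ell=\min(1,\text{systole of }X),\qquad h=\min(1,\text{Cheeger constant of }X).
\]

\begin{theorem}\label{th:closed}
There is an absolute constant $C$ with the following property. Let $X$ be a closed, connected, oriented hyperbolic surface, and let $u\ne0$ be a real solution of $\Delta u+\lambda u=0$ on $X$, with $\lambda>0$. Then, for every $z\in X$,
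\begin{equation}\label{eq:growth}
\sup_X|u|\leq\exp\Big(C(1+\sqrt\lambda)\frac{|X|}{h\ell}\Big)\sup_{B(z,1)}|u|.
\end{equation}
Moreover,
\begin{equation}\label{eq:nodal}
\length\{u=0\}\leq C(1+\sqrt\lambda)\,|X|\,\frac{\log(|X|/\ell)}{h}.
\end{equation}
\end{theorem}

Theorem \ref{th:closed} is proved in Section \ref{sec:closed}. Earlier work is reviewed in Section \ref{sec:context}.

\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}
\item If $F$ is holomorphic of weight $m\geq2$, then $y^{m/2}F$ solves \eqref{eq:maass} with $\kappa=\frac m2$ and $\lambda=\frac m2(1-\frac m2)\le0$. Thus $m=1+\sqrt{1+4|\lambda|}$, and the right-hand sides of \eqref{eq:val} and \eqref{eq:sturm} are the same function of $|\lambda|$.

\item A Maass form on $\Gamma_0(N)$, with any character, is determined by its eigenvalue and its coefficients at infinity of index
\[
|\nu|\leq\frac{1+\sqrt{1+4\lambda}}{12}\,N\prod_{p\mid N}\Big(1+\frac1p\Big).
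\]
It need not be new, nor a Hecke eigenform.

\item The dependence on the area is optimal. The modular group has a Hecke--Maass cusp form $\phi$ with $\lambda\approx91.14$ \cite{BSV}. On a subgroup of index $d$, the number $n_\ca(\phi)$ is the width of $\ca$, so the left-hand side of \eqref{eq:sturm} equals $d$. The right-hand side is less than $1.7\,d$.

\item On a closed surface of genus $g$, \eqref{eq:valK} gives $\ord_pu\leq2g(1+\sqrt\lambda)$ at every point, uniformly over moduli space. It also bounds the number of points of order at least $2K$ by $(g-1)(2+\lambda/K^2)$.

\item One always has $h\geq2\ell/|X|$ (Lemma \ref{lem:iso}). The exponent in \eqref{eq:growth} is therefore $O\big((1+\sqrt\lambda)g^2\ell^{-2}\big)$ on every closed surface.

\item On a family of surfaces with $h\geq c$ and $\ell\geq1/g$, \eqref{eq:nodal} bounds the nodal length of every eigenfunction by $O\big((1+\sqrt\lambda)\,g\log g\big)$. This applies to covers of a fixed surface with a uniform spectral gap, by Buser's inequality \cite{Bu}. It also applies to Weil--Petersson random surfaces, with probability tending to one \cite{Mi}. The order predicted by Yau's conjecture is $g\sqrt\lambda$.
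\end{enumerate}

\subsubsection{Weights, cusps and Fourier expansions}

We refer to \cite{Ro,Iw} for the material of this paragraph. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\R)$ and $k\in\R$, set
\[
(f|_k\gamma)(z)=e^{-2ik\arg(cz+d)}f(\gamma z).
\]
Here the argument is any continuous determination. Changing it, or changing the sign of $\gamma$, multiplies the result by a constant of modulus one. We call $u$ \emph{automorphic} of weight $2\kappa$ if, for each $\gamma\in\Gamma$, the function $u|_\kappa\gamma$ equals $u$ times a constant of modulus one.

Each of the finitely many cusps $\ca$ has a scaling matrix $\sigma_\ca$, which conjugates its stabilizer to the group generated by $z\mapsto z+1$. For large $Y$, the strips $\sigma_\ca\{0\leq x<1,\ y>Y\}$ project injectively onto disjoint subsets of $X$, and the complement of their union is compact.

The function $u^\ca=u|_\kappa\sigma_\ca$ solves \eqref{eq:maass} and satisfies $u^\ca(z+1)=e^{2\pi i\alpha}u^\ca(z)$ for some real $\alpha$. Thus
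\[
u^\ca(x+iy)=\sum_{\nu\in\alpha+\Z}a_\nu(y)e^{2\pi i\nu x},\qquad n_\ca(u)=\min\{|\nu|:\ a_\nu\not\equiv0\}.
\]
\emph{Moderate growth} means that each $u^\ca$ is bounded by a power of $y$ as $y\to\infty$. For $\nu\neq0$, the mode $a_\nu$ is then a constant, the $\nu$-th Fourier coefficient, times an exponentially decaying Whittaker function of $4\pi|\nu|y$. For some $N$, uniformly in $x$,
\begin{equation}\label{eq:decay}
u^\ca(x+iy)=O\big(y^Ne^{-2\pi n_\ca(u)y}\big),\qquad y\to\infty.
\end{equation}

\subsection{Context}\label{sec:context}

We first discuss bounds on orders of vanishing, at cusps and at interior points. We then turn to growth estimates and nodal sets.

\subsubsection{Sturm bounds and orders of vanishing}

Formula \eqref{eq:val} comes from the argument principle. A bound for the modular group can also be passed to its subgroups by multiplying together the translates of a form, as in \cite{St}. Neither device applies to Maass forms: they vanish along curves, and their products are not eigenfunctions.

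Two substitutes are known. The first uses the height $Y_0$ of the lowest point of a fundamental domain, for a group with one cusp. A Rayleigh quotient argument, which goes back to Roelcke, gives $n_\ca(u)\leq C(\Gamma)\sqrt\lambda$; see \cite[Chapter 11]{Iw} and \cite{Hu}. The same height fixes the number of coefficients kept in Hejhal's numerical method, which is roughly $\sqrt\lambda/(2\pi Y_0)$ \cite{He,Th}. But $Y_0$ decays exponentially with the distance from the cusp to the farthest point of the surface, and the area does not control it. The interior counterpart is the bound $\ord_pu\leq C(X)\sqrt\lambda$ of Donnelly and Fefferman \cite{DF}, whose constant depends on the diameter.

The second substitute is due to Dong \cite{Do}, and is the closest earlier work. For a real eigenfunction on a closed surface, he bounded $\Delta\log(u^2+\lambda^{-1}|\nabla u|^2)$ from below. In curvature $-1$, he obtained
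\[
\sum_p(\ord_pu-1)_+\leq(\lambda+2)\frac{|X|}{4\pi}.
\]
This is the case $K=1$ of \eqref{eq:valK} for such functions. It is linear in the area, but quadratic in the frequency.

Theorem \ref{th:valence} is linear in both. We know of no earlier bound with this property, with an explicit constant or otherwise.

\subsubsection{Growth estimates and nodal length}

On a fixed analytic manifold, Donnelly and Fefferman \cite{DF} proved that the nodal volume is of order $\sqrt\lambda$, as conjectured by Yau; see also \cite{Li}. For smooth surfaces, the lower bound is due to Br\"uning \cite{Br}, and the upper bound was recently obtained in \cite{OAI}. The constants in these upper bounds depend on the manifold.

The usual proof of the growth estimate iterates a three-ball inequality along a chain of balls, and its exponent is then exponential in the diameter. On an expander family this gives an unspecified power of the genus, in the growth exponent and in the nodal length. On a general surface with systole bounded below, it can give an exponential of the genus. Theorem \ref{th:closed} replaces these by the explicit quantities in \eqref{eq:growth} and \eqref{eq:nodal}.

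Two points are not settled here. We make no claim that the factor $\sqrt\lambda$ in \eqref{eq:sturm} is attained on a fixed surface. We also do not know whether the factor $\log|X|$ in \eqref{eq:nodal} can be removed.

\subsection{Strategy of proof}

For a holomorphic form of weight $m$, one has $\Delta\log(y^m|F|^2)\geq-m$, and \eqref{eq:val} follows by integration. We look for a substitute for $y^m|F|^2$.

The Maass operators produce from $u$ a sequence of forms $u_k$ of weights $2k$. We set $q=\sum_kw_k|u_k|^2$, with about $2K$ nonzero coefficients $w_k$. After one application of the Cauchy--Schwarz inequality, a lower bound on $\Delta\log q$ reduces to a recursion on the $w_k$, which can be solved explicitly. The outcome is
\[
\Delta\log q\geq-\Big(K+1+\frac\lambda K\Big).
\]
For $K=1$, the function $q$ is Dong's. The choice of the $w_k$ for larger $K$ is the new step, and the best $K$ is close to $\sqrt\lambda$.

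Integrating this inequality over $X$ gives Theorem \ref{th:valence}. Integrating it over the superlevel sets of $q$, and using the isoperimetric inequality, bounds the oscillation of $\log q$. This gives Theorem \ref{th:closed} after a local comparison of $q$ with $u$. As in Deleporte and Rouveyrol \cite{DR}, the local estimates are applied to lifts, on balls of fixed radius in $\Hh$, however many times these balls wrap around the thin part of $X$.

Section \ref{sec:valence} contains the differential inequality and the proof of Theorem \ref{th:valence}. Section \ref{sec:closed} treats closed surfaces. The appendix recalls the local nodal estimate used there.

\subsection*{Notation}

Gradients, balls, lengths and the area measure $dA$ are hyperbolic unless stated otherwise. We write $|E|$ for the area of a set, and identify functions on $X$ with their lifts to $\Hh$. In Section \ref{sec:closed} and in the appendix, $C$ denotes an absolute constant which may change from line to line.

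\section{Subharmonicity implies the valence inequality}\label{sec:valence}

\subsection{The Maass operators}

Let $D=y(\partial_y+i\partial_x)$ and $\bar D=y(\partial_y-i\partial_x)$. One has $\Delta=(\bar D-1)D$, and $|\nabla f|=|Df|$ for real $f$. The Maass operators are $R_k=D+k$ and $L_k=\bar D-k$. A direct computation gives
\begin{equation}\label{eq:LR}
L_{k+1}R_k=\Delta_k-k(k+1),\qquad R_kL_{k+1}=\Delta_{k+1}-k(k+1).
\end{equation}
They also satisfy $R_k(f|_k\gamma)=(R_kf)|_{k+1}\gamma$ and $L_k(f|_k\gamma)=(L_kf)|_{k-1}\gamma$; see \cite{Ro}. By \eqref{eq:range}, the numbers
\[
c_k=\sqrt{\lambda+k(k+1)},\qquad k\in\kappa+\Z,
\]
are positive.

\begin{lemma}\label{lem:ladder}
Let $u\neq0$ be a Maass form as in Theorem \ref{th:valence}. There are nonzero real-analytic functions $(u_k)_{k\in\kappa+\Z}$, with $u_\kappa=u$, such that each $|u_k|$ is $\Gamma$-invariant and
\begin{equation}\label{eq:ladder}
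R_ku_k=c_ku_{k+1},\qquad L_{k+1}u_{k+1}=-c_ku_k.
\end{equation}
With $J_k=c_ku_{k+1}\overline{u_k}$, they satisfy
\begin{equation}\label{eq:currents}
D|u_k|^2=J_k-J_{k-1},\qquad(\bar D-1)J_k=c_k^2\big(|u_{k+1}|^2-|u_k|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:LR}, the operator $c_k^{-1}R_k$ is a bijection from $\ker(\Delta_k+\lambda)$ onto $\ker(\Delta_{k+1}+\lambda)$, with inverse $-c_k^{-1}L_{k+1}$. This defines the $u_k$ and proves \eqref{eq:ladder}. They are analytic by ellipticity, and $u_k$ is automorphic of weight $2k$ by covariance. Finally,
\begin{align*}
D|u_k|^2&=(R_ku_k)\overline{u_k}+u_k\overline{L_ku_k},\\
(\bar D-1)(u_{k+1}\overline{u_k})&=(L_{k+1}u_{k+1})\overline{u_k}+u_{k+1}\overline{R_ku_k}.
\end{align*}
Substituting \eqref{eq:ladder} gives \eqref{eq:currents}.
\end{proof}

\subsection{A higher-order Dong inequality}

Fix an integer $K\geq1$ and set
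\[
A=K+1+\frac\lambda K,\qquad k_0=\kappa-\lceil\kappa\rceil\in(-1,0].
\]
We view $\kappa+\Z$ as a path, whose edge $\{k,k+1\}$ is labelled by $k$. The edge $k_0$ is the central one. Every other edge $k$ has an inner endpoint $i(k)$, the one closer to the central edge, and an outer endpoint $o(k)$:
\[
(i(k),o(k))=\begin{cases}(k,k+1)&\text{if }k>k_0,\\(k+1,k)&\text{if }k<k_0.\end{cases}
\]
Put $m_k=|k-k_0|$, and define weights by
\begin{equation}\label{eq:weights}
w_{k_0}=w_{k_0+1}=1,\qquad w_{o(k)}=(1-\theta_k)\,w_{i(k)},\qquad\theta_k=\min\Big(1,\frac{Am_k}{c_k^2}\Big).
\end{equation}
They lie in $[0,1]$. For $k=k_0\pm K$ we have $-K-1\leq k\leq K$. Hence $c_k^2\leq\lambda+K(K+1)=AK$, and $\theta_k=1$. It follows that
\begin{equation}\label{eq:support}
w_k=0\quad\text{unless}\quad k_0-K<k\leq k_0+K.
\end{equation}
We can therefore define
\[
q=\sum_{k\in\kappa+\Z}w_k|u_k|^2 .
\]
This function is real-analytic, $\Gamma$-invariant and not identically zero.

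\begin{proposition}\label{prop:dong}
For every $\varepsilon>0$, one has $\Delta\log(q+\varepsilon)\geq-A$ on $\Hh$.
\end{proposition}

\begin{proof}
By \eqref{eq:currents} and summation by parts,
\[
Dq=\sum_k(w_k-w_{k+1})J_k,\qquad
\Delta q=\sum_k(w_k-w_{k+1})c_k^2\big(|u_{k+1}|^2-|u_k|^2\big).
\]
The central edge contributes to neither sum. From now on, sums run over $k\neq k_0$, and we abbreviate $i=i(k)$, $o=o(k)$. Since $w_i-w_o=\theta_kw_i$,
\begin{equation}\label{eq:Dq}
|\nabla q|\leq\sum_k\theta_kc_kw_i|u_i||u_o|,\qquad
\Delta q=\sum_k\theta_kc_k^2w_i\big(|u_o|^2-|u_i|^2\big).
\end{equation}
Each vertex is the inner endpoint of exactly one edge, so $\sum_kw_i|u_i|^2=q$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\nabla q|^2\leq qP,\qquad P:=\sum_k\theta_k^2c_k^2w_i|u_o|^2\geq0.
\end{equation}
Subtracting $P$ from the second formula in \eqref{eq:Dq}, and using $(1-\theta_k)w_i=w_o$, we find
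\[
\Delta q-P=\sum_k\theta_kc_k^2\big(w_o|u_o|^2-w_i|u_i|^2\big).
\]
We always have $\theta_kc_k^2\leq Am_k$. Equality holds whenever $w_o\neq0$, because then $\theta_k<1$. Therefore
\[
\Delta q-P\geq A\sum_km_k\big(w_o|u_o|^2-w_i|u_i|^2\big).
\]
Consider a vertex which is the inner endpoint of an edge with $m_k=m$. If $m\geq2$, it is the outer endpoint of exactly one edge, and that edge has $m_k=m-1$. If $m=1$, it is the outer endpoint of no edge. The last sum thus equals $-q$, and
\begin{equation}\label{eq:Lapq}
\Delta q\geq P-Aq.
\end{equation}
Combining \eqref{eq:CS} and \eqref{eq:Lapq},
\[
\Delta\log(q+\varepsilon)=\frac{\Delta q}{q+\varepsilon}-\frac{|\nabla q|^2}{(q+\varepsilon)^2}
\geq\frac{P-Aq}{q+\varepsilon}-\frac{P}{q+\varepsilon}\geq-A.\qedhere
\]
\end{proof}

We record the best choice of $K$. There is an integer $K\geq1$ with
\begin{equation}\label{eq:bestK}
K(K-1)\leq\lambda\leq K(K+1).
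\end{equation}
It satisfies $|K-\lambda/K|\leq1$, so that $(K+\lambda/K)^2\leq1+4\lambda$. For this $K$,
\begin{equation}\label{eq:bestA}
A\leq1+\sqrt{1+4\lambda}\leq2(1+\sqrt\lambda),\qquad K\leq1+\sqrt\lambda.
\end{equation}

\subsection{Contribution of zeros and cusps}

We now prove Theorem \ref{th:valence}. Let $K\geq1$ be arbitrary.

\emph{The Riesz measure.} Since $\Delta\log y=-1$, Proposition \ref{prop:dong} shows that $\log(q+\varepsilon)-A\log y$ is subharmonic. As $\varepsilon$ decreases to $0$, these functions decrease to $\log q-A\log y$, which is not identically $-\infty$. The limit is therefore subharmonic and locally integrable. Thus
\[
\mu=(\Delta\log q+A)\,dA
\]
is a nonnegative $\Gamma$-invariant Radon measure on $\Hh$, and it descends to $X$.

\emph{Interior zeros.} By \eqref{eq:support}, each $u_k$ which occurs in $q$ is obtained from $u$ by a differential operator of order at most $K'=K+\lceil|\kappa|\rceil$. If $\ord_pu=n>K'$, then
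\[
\log q(z)\leq2(n-K')\log|z-p|+O(1)
\]
near a lift of $p$, which we denote by the same letter. The measure $\mu$ then has an atom of mass at least $4\pi(n-K')$ at that lift. On the quotient,
\begin{equation}\label{eq:atoms}
\mu(X)\geq4\pi\sum_{p\in X}\frac{(\ord_pu-K')_+}{e_p}.
\end{equation}

\emph{Cusps.} By covariance, $q\circ\sigma_\ca$ is the function built from $u^\ca$ in the same way as $q$ from $u$. Divide \eqref{eq:maass} by $y^2$. This gives an elliptic equation with Euclidean principal part, whose coefficients are bounded together with all their derivatives on $\{y\geq1\}$. Interior estimates on Euclidean discs of radius one show that every derivative of $u^\ca$ satisfies \eqref{eq:decay}. Consequently,
\[
f_\ca(y):=\int_0^1\log q\big(\sigma_\ca(x+iy)\big)\,dx\leq-4\pi n_\ca(u)\,y+O(\log y),\qquad y\to\infty.
\]
The function $f_\ca(y)-A\log y$ is convex, being the horizontal average of a periodic subharmonic function. By the last bound, its slope can never exceed $-4\pi n_\ca(u)$. Hence
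\begin{equation}\label{eq:slope}
f_\ca'(y)\leq-4\pi n_\ca(u)+\frac Ay\quad\text{for almost every }y.
\end{equation}

\emph{Integration.} Let $\eta$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $Y$, let $\chi_Y$ be the function on $X$ equal to $\eta_Y(y)=\eta(y/Y)$ in each cusp and to $1$ elsewhere. It is smooth and compactly supported, so
\begin{align*}
\int_X\chi_Y\,d\mu&=A\int_X\chi_Y\,dA+\sum_\ca\int f_\ca\,\eta_Y''\,dy\\
&\leq A|X|+\sum_\ca\int f_\ca'\,|\eta_Y'|\,dy
\leq A|X|+\sum_\ca\Big(-4\pi n_\ca(u)+\frac AY\Big).
\end{align*}
Here we used \eqref{eq:slope} and $\int|\eta_Y'|=1$. Letting $Y\to\infty$ gives
\[
\mu(X)+4\pi\sum_\ca n_\ca(u)\leq A|X|.
\]
If $X$ is compact, this holds directly with $\chi_Y=1$. Together with \eqref{eq:atoms}, it proves \eqref{eq:valK}.

Choosing $K$ as in \eqref{eq:bestK} gives \eqref{eq:sturm}. The last assertion of Theorem \ref{th:valence} follows because every $n_\ca(u)$ is nonnegative. \qed

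\section{Isoperimetry implies growth and nodal bounds}\label{sec:closed}

In this section, $X$ and $u$ are as in Theorem \ref{th:closed}. Thus $\kappa=k_0=0$, $q\geq u^2$ and $|X|\geq4\pi$. We fix $K$ by \eqref{eq:bestK} and write $\Lambda=1+\sqrt\lambda$, so that $K\leq\Lambda$ and $A\leq2\Lambda$. We let $\rho\in(0,1)$ be the absolute constant of Proposition \ref{prop:local}.

\subsection{Level sets of almost subharmonic functions}

\begin{lemma}\label{lem:iso}
Let $\Omega\subset X$ be an open set with smooth boundary, and put $v=\min(|\Omega|,|X|-|\Omega|)$. Then
\[
\length\partial\Omega\geq I(v):=\max\big(hv,\ \min(\ell,\sqrt v)\big).
\]
Moreover, $h\geq2\ell/|X|$.
\end{lemma}

\begin{proof}
Let $L=\length\partial\Omega$. The inequality $L\geq hv$ follows from the definition of $h$.

Suppose that $L<\ell$. Each component of $\partial\Omega$ is then null-homotopic, and bounds a disc which lifts to $\Hh$. By the isoperimetric inequality in $\Hh$, the union of these closed discs has area at most $L^2/4\pi$. Its complement is connected and does not meet $\partial\Omega$, so it lies in $\Omega$ or in $X\setminus\Omega$. Hence $v\leq L^2/4\pi$, and the first claim follows.

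For the second claim, $L/v\geq1$ when $L<\ell$, and $L/v\geq2\ell/|X|$ otherwise.
\end{proof}

The next lemma is an instance of the classical level set method of Maz'ya and Talenti; see \cite{Ta}.

\begin{lemma}\label{lem:level}
Let $W\in C^\infty(X)$ be real with $\Delta W\geq-A$, and let $v_0=\rho^2\ell^2/4$. Then
\begin{equation}\label{eq:L1}
\int_X|\nabla W|\,dA\leq CA|X|\,\frac{\log(|X|/\ell)}h .
\end{equation}
Moreover, outside a set of area at most $v_0$,
\begin{equation}\label{eq:osc}
W\geq\max_XW-CA\frac{|X|}{h\ell}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $W$ is not constant. Set $V(t)=|\{W>t\}|$ and $L(t)=\length\{W=t\}$. At a regular value $t$,
\[
\int_{\{W=t\}}|\nabla W|=-\int_{\{W>t\}}\Delta W\,dA\leq AV(t),\qquad
\int_{\{W=t\}}\frac1{|\nabla W|}=-V'(t).
\]
Write $\tilde I(V)=I(\min(V,|X|-V))$. By Sard's theorem, the Cauchy--Schwarz inequality and Lemma \ref{lem:iso}, for almost every $t\in(\min W,\max W)$,
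\begin{equation}\label{eq:level}
\tilde I(V(t))^2\leq L(t)^2\leq-AV(t)V'(t).
\end{equation}

The coarea formula and \eqref{eq:level} give
\[
\int_X|\nabla W|\,dA=\int L(t)\,dt\leq A\int_0^{|X|}\frac{V\,dV}{\tilde I(V)}
\leq2A|X|\int_0^{|X|/2}\frac{dv}{I(v)}.
\]
Using $I(v)\geq\sqrt v$ for $v\leq\ell^2$ and $I(v)\geq hv$ beyond, the last integral is at most $2+h^{-1}\log(|X|/\ell^2)$. This proves \eqref{eq:L1}.

Now let $t_0=\sup\{t:\ |\{W\leq t\}|\leq v_0\}$. Then $|\{W<t_0\}|\leq v_0$, and $V(t)<|X|-v_0$ for $t>t_0$. By \eqref{eq:level},
\[
\max W-t_0\leq A\int_0^{|X|-v_0}\frac{V\,dV}{\tilde I(V)^2}
\leq Av_0+2A|X|\int_{v_0}^\infty\frac{dv}{I(v)^2}.
\]
Split the last integral at $\ell^2$ and at $\ell/h$. On the three pieces, use $I(v)\geq\sqrt v$, $I(v)\geq\ell$ and $I(v)\geq hv$ respectively. The integral is at most $\log(4/\rho^2)+2/(h\ell)$, which proves \eqref{eq:osc}.
\end{proof}

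\subsection{Local comparison in the universal cover}

In the next lemma the balls are balls of $\Hh$. They need not embed in $X$.

\begin{lemma}\label{lem:compare}
For every $z\in\Hh$,
\[
\int_{B(z,\rho/2)}q\,dA\leq e^{C\Lambda/h}\sup_{B(z,\rho)}u^2.
\]
\end{lemma}

\begin{proof}
Since $u$ is real, $|u_{-k}|=|u_k|$, so it suffices to consider $0\leq k\leq K$. By \eqref{eq:currents},
\[
\Delta|u_k|^2=c_k^2\big(|u_{k+1}|^2-|u_k|^2\big)-c_{k-1}^2\big(|u_k|^2-|u_{k-1}|^2\big).
\]
For $k\geq0$ we have $c_{k-1}\leq c_k$, and thus
\[
|u_{k+1}|^2\leq c_k^{-2}\Delta|u_k|^2+2|u_k|^2.
\]
Let $B_k=B(z,\rho-k\rho/(2K))$. For $0\le k<K$, choose a cutoff $0\leq\chi\leq1$ supported in $B_k$, equal to $1$ on $B_{k+1}$, with $|\Delta\chi|\leq CK^2$. Multiplying by $\chi$, integrating by parts and using $c_k^2\geq\lambda$, we get
\[
\int_{B_{k+1}}|u_{k+1}|^2\,dA\leq\Big(2+\frac{CK^2}\lambda\Big)\int_{B_k}|u_k|^2\,dA.
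\]
If $K\geq2$, then $K^2\leq2\lambda$ by \eqref{eq:bestK}, and the factor is at most $C$. If $K=1$, there is only one step, and Cheeger's inequality $\lambda\geq h^2/4$ bounds the factor by $C/h^2$. We conclude by iterating, since $q$ has at most $2K$ terms and $w_k\leq1$.
\end{proof}

\subsection{General closed surface}

We now prove Theorem \ref{th:closed}. By Proposition \ref{prop:dong}, Lemma \ref{lem:level} applies to $W=\log(q+\varepsilon)$ for every $\varepsilon>0$.

\emph{The growth estimate.} The ball $B(z,\rho\ell/2)$ embeds in $X$ and has area at least $\pi v_0$. So \eqref{eq:osc} holds on a subset of this ball of area at least $v_0$. Integrating $e^W$ over that subset and letting $\varepsilon\to0$, we obtain
\[
\int_{B(z,\rho/2)}q\,dA\geq v_0\exp\Big(-CA\frac{|X|}{h\ell}\Big)\max_Xq .
\]
Now use $q\geq u^2$, Lemma \ref{lem:compare} and $v_0^{-1}\leq e^{C/\ell}$. This gives \eqref{eq:growth}.

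\emph{The nodal estimate.} We work with balls of $\Hh$, and write $W_B$ for the mean of $W$ over a ball $B$. By analyticity of $u$ and compactness of $X$, we can fix
\[
0<\varepsilon\leq\inf_{z\in\Hh}\ \sup_{B(z,\rho)}u^2 .
\]
Let $z\in\Hh$. For $z'\in B(z,1)$, the function $\psi=2\log\cosh(\frac12d(z',\cdot))$ satisfies $\Delta\psi=1$, $\psi(z')=0$, and $\psi\leq1$ on $B(z',1)$. Since $W+A\psi$ is subharmonic,
\[
\log u(z')^2\leq W(z')\leq W_{B(z',1)}+A.
\]
In the other direction, the concavity of the logarithm and Lemma \ref{lem:compare} give
\[
W_{B(z,\rho/2)}\leq\frac{C\Lambda}h+\log\sup_{B(z,\rho)}u^2.
\]
The $L^1$ Poincar\'e inequality on $B(z,2)$ shows that
\[
\big|W_{B(z',1)}-W_{B(z,\rho/2)}\big|\leq C\int_{B(z,2)}|\nabla W|\,dA.
\]
These three estimates bound the ratio of suprema in Proposition \ref{prop:local}, and yield
\begin{equation}\label{eq:localnodal}
\length\big(\{u=0\}\cap B(z,\rho)\big)\leq\frac{C\Lambda}h+C\int_{B(z,2)}|\nabla W|\,dA.
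\end{equation}

For a $\Gamma$-invariant Radon measure $\sigma$ on $\Hh$, unfolding and Fubini's theorem give
\[
\int_X\sigma(B(z,R))\,dA(z)=|B(i,R)|\;\sigma(X),
\]
whatever the injectivity radius of $X$. We integrate \eqref{eq:localnodal} over $z\in X$, and apply this identity to the length measure of the nodal set and to $|\nabla W|\,dA$. The result is
\[
\length\{u=0\}\leq\frac{C\Lambda|X|}h+C\int_X|\nabla W|\,dA,
\]
where the length is now taken in $X$. Estimate \eqref{eq:L1} then gives \eqref{eq:nodal}. \qed

\appendix

\section{The local nodal estimate used in the paper}

The following is the standard bound of nodal length by growth for equations with analytic coefficients. It is due to Donnelly and Fefferman \cite{DF}; see also Lin \cite{Li}. We recall the argument to show that the constants are absolute.

\begin{proposition}\label{prop:local}
There are absolute constants $\rho\in(0,1)$ and $C$ with the following property. Let $\lambda>0$, and let $u\neq0$ be a real solution of $\Delta u+\lambda u=0$ on $\Hh$. Then, for every $z\in\Hh$,
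\[
\length\big(\{u=0\}\cap B(z,\rho)\big)\leq C\Big(1+\sqrt\lambda+\log\frac{\sup_{B(z,1)}|u|}{\sup_{B(z,\rho)}|u|}\Big).
\]
\end{proposition}

\begin{proof}
By homogeneity, take $z=i$. The function $u\,e^{\sqrt\lambda t}$ is annihilated by $\Delta+\partial_t^2$, a fixed elliptic operator with analytic coefficients. Hence there is an absolute $R>0$ such that $u(x,y)$ extends holomorphically to the ball of $\mathbb C^2$ with center $(0,1)$ and radius $R$. On that ball,
\[
|u|\leq M:=Ce^{\sqrt\lambda}\sup_{B(i,1)}|u|.
\]
Let $Q$ be the real square of side $R/100$ centered at $(0,1)$, and choose $\rho$ so that $\overline{B(i,\rho)}\subset Q$. Put $\varphi=\log(M/|u|)\geq0$, and let $p$ be a point where $|u|$ is maximal on $\overline{B(i,\rho)}$.

Let $f$ be holomorphic and bounded by $M$ on the disc $|\zeta|<R/2$, with $f(0)\ne0$. By the Poisson--Jensen formula, both the number of zeros of $f$ in $|\zeta|\leq R/4$ and the integral of $\log(M/|f|)$ over $[-R/4,R/4]$ are at most $C\log(M/|f(0)|)$.

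Applying the second bound on the lines through $p$ gives $\int_Q\varphi\,dx\,dy\leq C\varphi(p)$. The first bound shows that the number of zeros of $u$ on a horizontal or vertical segment crossing $Q$ is at most $C$ times the infimum of $\varphi$ on that segment. It is therefore at most $C$ times the mean of $\varphi$ there.

The Euclidean length of the nodal set in $Q$ is at most the integral of these numbers over all such segments, hence at most $C\varphi(p)$. Euclidean and hyperbolic lengths are comparable on $Q$, and the result follows.
\end{proof}

\end{document}
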